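\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\act}{\triangleright}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\End}{{\sf End}}
\newcommand{\Nat}{{\sf Nat}}
\newcommand{\Vect}{{\sf Vect}}
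\newcommand{\Fr}{{\sf Fr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Dualizability and the centers of exact module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over a finite-dimensional quasitriangular Hopf algebra in characteristic zero, every fully exact module category is fully dualizable. More generally, in characteristic zero this holds over each finite braided tensor category with a nonzero semisimple module category. The proof expresses full exactness as the separability of one of the two centers of a module category. We also confirm a conjecture of Gainutdinov and Laugwitz on small quantum groups, and determine when exact module categories are closed under the relative Deligne product.
\end{abstract}

\maketitle
\tableofcontents

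\section*{Introduction}

Module categories over a braided tensor category $\Cc$ can be multiplied by means of the relative Deligne product $\boxtimes_\Cc$, much like modules over a commutative ring. For a braided fusion category in characteristic zero, the semisimple module categories form a monoidal $2$-category in which all objects have duals and all $1$-morphisms have adjoints. Since such $2$-categories serve as input for four-dimensional topological field theories, one would like to know which module categories retain these properties when $\Cc$ is not semisimple.

The first candidates are the exact module categories of Etingof and Ostrik \cite{EO}. Gainutdinov and Laugwitz \cite{GL} showed, however, that these are not closed under $\boxtimes_\Cc$. They called a module category \emph{fully exact} if multiplying with it on the right preserves exactness, \emph{op-fully exact} if multiplying on the left does, and \emph{perfect} if both conditions hold. They proved that the perfect module categories are exactly the fully dualizable ones. The two one-sided conditions agree if $\Cc$ is symmetric or semisimple, but they differ for the Drinfeld double of a finite group whose order is divisible by the characteristic. This example rests on a semisimple Hopf algebra with a non-semisimple dual, which cannot exist in characteristic zero by the theorem of Larson and Radford \cite{LR}. One is thus led to ask whether fully exact module categories are perfect in characteristic zero.

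Two related problems are posed explicitly in \cite{GL}. The first is the conjecture that $\Vect$ is not fully exact over the small quantum group $u_q(\mathfrak g)$, which is verified there for $\mathfrak g=\mathfrak{sl}_2$. The second asks whether there are non-semisimple categories $\Cc$ over which all exact module categories are fully exact, with the suggestion that there may be none in characteristic zero.

Our approach uses the two commutative algebras in $\Cc$ attached to a module category, its left and right center. In the semisimple setting they are familiar from subfactors and conformal field theory \cite{BE,Os,FFRS}. We study them through the correspondence between tensor subcategories and subalgebras of the canonical algebra in the Drinfeld center. For fusion categories this correspondence comes from \cite{DMNO}, and for the non-semisimple case we refer to Shimizu and Yadav \cite{SY2}. We include proofs of the parts that we need.

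Our main aim is to prove that in characteristic zero, fully exact module categories are perfect whenever $\Cc$ has a nonzero semisimple module category (Theorem~\ref{th:main}). This covers all finite-dimensional quasitriangular Hopf algebras, and it contains the Larson--Radford theorem as a special case. In Section 2, we show in any characteristic that full exactness amounts to the separability of one center, and op-full exactness to that of the other (Theorem~\ref{th:centers}). Section 3 supplies the input from characteristic zero: the unit of a connected commutative separable algebra splits (Theorem~\ref{th:split}). This is the only step which needs a semisimple module category, and we do not know whether that hypothesis can be removed. The two results are combined in Section 4. In Section 5, we prove the conjecture on small quantum groups (Corollary~\ref{cor:uq}) and characterize the categories over which every exact module category is fully exact (Theorem~\ref{th:closed}). Applied to categories constructed in \cite{BEO} and \cite{OU}, this criterion solves the second problem.

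\section{Preliminaries and first observations}

We work over an algebraically closed field $k$, of arbitrary characteristic unless stated otherwise. Our terminology is that of \cite{EGNO}. All tensor categories and module categories are finite, tensor functors are exact, and tensor subcategories are closed under subquotients. Associativity constraints are suppressed, and we often write $X$ for $\id_X$.

\subsection{The algebra of a tensor functor}

An algebra $(A,m,\eta)$ in a tensor category $\Cc$ is \emph{connected} if $\Hom_\Cc(\one,A)=k$, and \emph{exact} if its right modules form an exact $\Cc$-module category. It is \emph{separable} if there is a morphism $e:\one\to A\otimes A$ such that
\begin{equation}\label{eq:sep}
m\circ e=\eta,\qquad (m\otimes A)(A\otimes e)=(A\otimes m)(e\otimes A).
\end{equation}
A separable algebra is exact, since each right module $M$ is a direct summand of $M\otimes A$. We call $A$ \emph{split} if $\eta$ has a retraction in $\Cc$.

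Let $F:\Cc\to\Dd$ be a tensor functor. Its image $\im F$ is the tensor subcategory formed by the subquotients of the objects $F(X)$. The functor $\Hom_\Dd(F(-),\one)$ is represented by an object $A_F$, with universal morphism $\varepsilon:F(A_F)\to\one$. Since $F$ preserves duals, the map
\begin{equation}\label{eq:proj}
\Hom_\Cc(W,A_F\otimes X)\to\Hom_\Dd(FW,FX),\quad h\mapsto(\varepsilon\otimes FX)\circ F(h)
\end{equation}
is bijective for all $W,X\in\Cc$. The conditions $\varepsilon F(m)=\varepsilon\otimes\varepsilon$ and $\varepsilon F(\eta)=\id$ make $A_F$ a connected algebra. Algebra morphisms $B\to A_F$ correspond to algebra morphisms $F(B)\to\one$.

\begin{proposition}[{\cite[\S\S 6.1--6.3 and 7.10]{EGNO}}]\label{prop:recall}
Let $F:\Cc\to\Dd$ be a tensor functor.
\begin{enumerate}[(i)]
\item The corestriction $\Cc\to\im F$ preserves projective objects.
\item $\FP(A_F)=\FP(\Cc)/\FP(\im F)$.
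\item The $\Cc$-module category of right $A_F$-modules is equivalent to $\im F$, with $A_F$ corresponding to $\one$.
\item A proper tensor subcategory of $\Dd$ has smaller Frobenius--Perron dimension than $\Dd$.
\end{enumerate}
\end{proposition}

It follows that $A_F$ is exact and is simple as a right module over itself. In particular, every morphism from $A_F$ to a nonzero algebra is injective.

\begin{lemma}\label{le:integral}
The algebra $A=A_F$ is separable if and only if there is a morphism $s:\one\to FA$ in $\Dd$ such that
\begin{equation}\label{eq:integral}
\varepsilon\circ s=\id,\qquad F(m)\circ(s\otimes FA)=s\circ\varepsilon.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:proj}, the formula $s=(\varepsilon\otimes FA)F(e)$ defines a bijection between morphisms $e:\one\to A\otimes A$ and $s:\one\to FA$. The bijections \eqref{eq:proj} send $me$ to $\varepsilon s$ and $\eta$ to $\id$. They send $(m\otimes A)(A\otimes e)$ to $s\varepsilon$ and $(A\otimes m)(e\otimes A)$ to $F(m)(s\otimes FA)$. Hence \eqref{eq:sep} is equivalent to \eqref{eq:integral}.
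\end{proof}

\begin{lemma}\label{le:cover}
Let $P$ be the projective cover of $\one$ in $\Dd$ and let $\Ee\subseteq\Dd$ be a tensor subcategory.
\begin{enumerate}[(i)]
\item A tensor functor $F:\Cc\to\Dd$ with image $\Ee$ preserves projective objects if and only if $P\in\Ee$.
\item If $P\in\Ee$, then $\Dd=\Ee\oplus\Ee^\perp$ for a subcategory $\Ee^\perp$ satisfying $\Ee^\perp\otimes\Ee\subseteq\Ee^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $F$ preserves projectives, then $\Ee$ contains a projective object of $\Dd$ that maps onto $\one$, and $P$ is a direct summand of it.

Suppose now that $P\in\Ee$. Each $X\in\Ee$ is a quotient of $P\otimes X$, which lies in $\Ee$ and is projective in $\Dd$. Thus the projective objects of $\Ee$ are projective in $\Dd$, and (i) follows from Proposition~\ref{prop:recall}(i). It also follows that $\Dd$ is an exact right $\Ee$-module category. By \cite[\S 7.6]{EGNO}, it is a direct sum of indecomposable ones, and the simple objects of the summand containing $\one$ are those of $\Ee$. Their projective covers lie in $\Ee$, so this summand equals $\Ee$.
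\end{proof}

\subsection{Fully exact and perfect module categories}

From now on, $\Cc$ is braided with braiding $c$. For a left $\Cc$-module category $\Mm$, we write $\End_\Cc(\Mm)$ for the monoidal category of right exact module endofunctors. There are two monoidal functors
\[
\alpha^\pm_\Mm:\Cc\to\End_\Cc(\Mm),\quad X\mapsto(X\act-),
\]
where the module structure $X\act(Y\act M)\to Y\act(X\act M)$ is given by $c_{X,Y}$ for $\alpha^+_\Mm$ and by $c_{Y,X}^{-1}$ for $\alpha^-_\Mm$.

\begin{definition}[\cite{GL}]
A module category $\Mm$ is \emph{fully exact} if $\Nn\boxtimes_\Cc\Mm$ is exact for every exact $\Nn$, and \emph{op-fully exact} if $\Mm\boxtimes_\Cc\Nn$ is exact for every exact $\Nn$. It is \emph{perfect} if it has both properties.
\end{definition}

\begin{theorem}[\cite{GL}]\label{th:GL}
A module category $\Mm$ is fully exact (respectively, op-fully exact) if and only if it is exact and $\alpha^+_\Mm$ (respectively, $\alpha^-_\Mm$) preserves projective objects. It is perfect if and only if it is fully dualizable in the monoidal $2$-category of finite $\Cc$-module categories.
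\end{theorem}

We only use these notions in the form given by Theorem~\ref{th:GL}. They can be tested on indecomposable summands. Reversing the braiding interchanges the two signs, so each statement below has a mirror image.

Module functors between exact module categories have adjoints on both sides, and their composition is exact in each variable \cite[\S 7.11]{EGNO}. Composing with a fixed module functor is therefore an operation with an exact right adjoint, and so it preserves projective objects.

\begin{lemma}\label{le:retract}
Let $G:\Nn\to\Mm$ and $G':\Mm\to\Nn$ be module functors between exact module categories, such that $\id_\Mm$ is a direct summand of $GG'$ in $\End_\Cc(\Mm)$. If $\Nn$ is fully exact, then so is $\Mm$. The same holds for op-full exactness.
\end{lemma}
\begin{proof}
The module structure of $G$ is an isomorphism of module functors $G\circ\alpha^\pm_\Nn(X)\cong\alpha^\pm_\Mm(X)\circ G$. Hence $\alpha^\pm_\Mm(X)$ is a direct summand of $G\circ\alpha^\pm_\Nn(X)\circ G'$, which is projective whenever $\alpha^\pm_\Nn(X)$ is.
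\end{proof}

\subsection{Drinfeld centers}

Let $\Dd$ be a tensor category. The half-braiding of an object $V$ of $\Zz(\Dd)$ is written $\gamma^V_Y:V\otimes Y\to Y\otimes V$. We denote the forgetful functor by $\Phi:\Zz(\Dd)\to\Dd$ and omit it when no confusion can arise. Two objects $V,W$ \emph{centralize} each other if $\gamma^W_V\gamma^V_W=\id$. We need three known facts.

\begin{enumerate}[(Z1), leftmargin=1.5cm]
\item Let $I$ be the right adjoint of $\Phi$, with counit $\varepsilon_W:\Phi I(W)\to W$. For $V,W\in\Dd$, the map
\[
\Hom_\Dd(V,\Phi I(W))\to\Nat(V\otimes-,-\otimes W)
\]
sending $h$ to the family $(Y\otimes\varepsilon_W)\gamma^{I(W)}_Y(h\otimes Y)$ is bijective. This expresses $\Phi I(W)$ as the end $\int_Y Y\otimes W\otimes Y^*$, see \cite{DS,BV,Sh}.

\item For a tensor subcategory $\Ee\subseteq\Dd$, let $\Zz_\Ee(\Dd)$ be the category of objects of $\Dd$ with a half-braiding against the objects of $\Ee$. It is a tensor category of dimension $\FP(\Dd)\FP(\Ee)$, and it is the image of the restriction functor $\Zz(\Dd)\to\Zz_\Ee(\Dd)$. Indeed, this functor is dual to the inclusion $\Dd\boxtimes\Ee^{\mathrm{op}}\subseteq\Dd\boxtimes\Dd^{\mathrm{op}}$ with respect to $\Dd$, which is exact over both categories \cite[\S\S 7.16--7.17]{EGNO}.

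\item If $\Mm$ is an indecomposable exact $\Cc$-module category, then $\Dd=\End_\Cc(\Mm)$ is a tensor category with $\FP(\Dd)=\FP(\Cc)$. The functor $V\mapsto(V\act-)$ lifts to a tensor equivalence $\Zz(\Cc)\to\Zz(\Dd)$, which respects the braidings up to reversal \cite{Sch}, \cite[\S\S 7.16 and 8.5]{EGNO}.
\end{enumerate}

\section{The two centers of an exact module category}

\begin{definition}
The \emph{centers} of an indecomposable exact $\Cc$-module category $\Mm$ are the algebras $A_+(\Mm)$ and $A_-(\Mm)$ associated to the tensor functors $\alpha^+_\Mm$ and $\alpha^-_\Mm$.
\end{definition}

We will see that whether $\alpha^+_\Mm$ preserves projectives is decided by the center of the \emph{opposite} sign.

\subsection{The algebra of a tensor subcategory}

Fix a tensor subcategory $\Ee\subseteq\Dd$, and let $(A_\Ee,\varepsilon)$ be the algebra of the functor $\Zz(\Dd)\to\Zz_\Ee(\Dd)$. Morphisms $V\to A_\Ee$ in $\Zz(\Dd)$ thus correspond to morphisms $f:V\to\one$ in $\Dd$ satisfying
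\begin{equation}\label{eq:Ecentral}
(X\otimes f)\circ\gamma^V_X=f\otimes X\qquad\text{for all }X\in\Ee.
\end{equation}
By (Z2) and Proposition~\ref{prop:recall}(ii),
\begin{equation}\label{eq:index}
\FP(A_\Ee)=\FP(\Dd)/\FP(\Ee).
\end{equation}
Naturality of the half-braiding gives $(\varepsilon\otimes\varepsilon)\gamma^{A_\Ee}_{A_\Ee}=\varepsilon\otimes\varepsilon$, so $A_\Ee$ is commutative. Since $m$ and $\eta$ are morphisms in $\Zz(\Dd)$, the maps
\[
\rho_Y=(Y\otimes\varepsilon)\circ\gamma^{A_\Ee}_Y:A_\Ee\otimes Y\to Y
\]
define a natural action of $A_\Ee$ on the objects of $\Dd$.

\begin{lemma}\label{le:AE}
\begin{enumerate}[(i)]
\item For $V\in\Dd$, the formula $\nu_Y=\rho_Y(h\otimes Y)$ defines a bijection between morphisms $h:V\to A_\Ee$ in $\Dd$ and natural transformations $\nu_Y:V\otimes Y\to Y$ such that $\nu_{Y\otimes X}=\nu_Y\otimes X$ for all $Y\in\Dd$ and $X\in\Ee$.
\item An object $Y\in\Dd$ belongs to $\Ee$ if and only if $\rho_Y=\varepsilon\otimes Y$.
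\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $L=I(\one)$. For $X\in\Ee$, consider the morphism
\[
\kappa_X=(X\otimes\varepsilon_\one)\gamma^L_X-\varepsilon_\one\otimes X:L\otimes X\to X
\]
in $\Dd$. By duality and adjunction it corresponds to a morphism $\tilde\kappa_X:L\to I(X\otimes X^*)$ in $\Zz(\Dd)$. A morphism $h:V\to L$ in $\Zz(\Dd)$ is annihilated by all $\tilde\kappa_X$ exactly when $f=\varepsilon_\one h$ satisfies \eqref{eq:Ecentral}. Therefore
\[
A_\Ee=\bigcap_{X\in\Ee}\ker\tilde\kappa_X\subseteq L,
\]
and $\varepsilon$ is the restriction of $\varepsilon_\one$.

Now let $h:V\to L$ be a morphism in $\Dd$, and let $\nu$ be the natural transformation attached to it by (Z1). Under (Z1) and duality, $\tilde\kappa_X\circ h$ corresponds to the family
\[
(Y\otimes\kappa_X)(\gamma^L_Y\otimes X)(h\otimes Y\otimes X)=\nu_{Y\otimes X}-\nu_Y\otimes X.
\]
Here we used that $\tilde\kappa_X$ commutes with the half-braidings and that $\gamma^L_{Y\otimes X}=(Y\otimes\gamma^L_X)(\gamma^L_Y\otimes X)$. As $\Phi$ is exact, $h$ factors through $A_\Ee$ if and only if all these differences vanish.

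(ii) Let $\Ee'$ consist of the objects $Y$ with $\rho_Y=\varepsilon\otimes Y$. It contains $\Ee$ by \eqref{eq:Ecentral}, and it is closed under direct sums, subquotients and tensor products. It is also closed under duals, because the half-braiding with a dual of $Y$ is obtained from that with $Y$ by inversion and transposition. Since $\varepsilon:A_\Ee\to\one$ satisfies \eqref{eq:Ecentral} for $\Ee'$, we have $A_\Ee\subseteq A_{\Ee'}$ inside $L$. Now \eqref{eq:index} and Proposition~\ref{prop:recall}(iv) give $\Ee'=\Ee$.
\end{proof}

\begin{proposition}\label{prop:idempotent}
The projective cover $P$ of $\one\in\Dd$ lies in $\Ee$ if and only if there is a morphism $s:\one\to A_\Ee$ in $\Dd$ with $\varepsilon s=\id$ and $m(s\otimes A_\Ee)=s\varepsilon$.
\end{proposition}
\begin{proof}
By Lemma~\ref{le:AE}(i), morphisms $s$ correspond to natural endomorphisms $\pi$ of $\id_\Dd$ with $\pi_{Y\otimes X}=\pi_Y\otimes X$ for $X\in\Ee$. Under the same bijection, $m(s\otimes A_\Ee)$ corresponds to the family $\pi_Y\rho_Y$, and $s\varepsilon$ to $\pi_Y(\varepsilon\otimes Y)$. The conditions on $s$ thus become
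\begin{equation}\label{eq:pi}
\pi_\one=\id,\qquad \pi_Y\circ(\rho_Y-\varepsilon\otimes Y)=0\quad\text{for all }Y\in\Dd.
\end{equation}

If $P\in\Ee$, take for $\pi$ the projection onto $\Ee$ along the subcategory $\Ee^\perp$ of Lemma~\ref{le:cover}. It satisfies $\pi_{Y\otimes X}=\pi_Y\otimes X$ for $X\in\Ee$. Moreover \eqref{eq:pi} holds, because $\rho_Y=\varepsilon\otimes Y$ on $\Ee$ and $\pi_Y=0$ on $\Ee^\perp$.

Conversely, assume \eqref{eq:pi}. Then $\pi_P$ lifts the identity of $\one$ to its projective cover, so it is invertible. Hence $\rho_P=\varepsilon\otimes P$, and $P\in\Ee$ by Lemma~\ref{le:AE}(ii).
\end{proof}

\begin{lemma}\label{le:centralizer}
Let $\Aa\subseteq\Zz(\Dd)$ be a tensor subcategory with centralizer $\Aa'$, and let $\Ee=\im(\Phi|_\Aa)$. Then $A_\Ee\in\Aa'$, and $(A_\Ee,\varepsilon)$ is the algebra of the tensor functor $\Phi|_{\Aa'}$.
\end{lemma}
\begin{proof}
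For $X,V\in\Zz(\Dd)$ and $f:V\to\one$ in $\Dd$, naturality of $\gamma^X$ gives
\begin{equation}\label{eq:monodromy}
(f\otimes X)\circ\gamma^X_V\gamma^V_X=(X\otimes f)\circ\gamma^V_X.
\end{equation}
Take $X\in\Aa$, $V=A_\Ee$ and $f=\varepsilon$. The right hand side equals $\varepsilon\otimes X$ by \eqref{eq:Ecentral}. The injectivity of \eqref{eq:proj}, for the functor $\Zz(\Dd)\to\Zz_\Ee(\Dd)$, then forces $\gamma^X_V\gamma^V_X=\id$. Thus $A_\Ee\in\Aa'$.

Next take $V\in\Aa'$ and any $f$. By \eqref{eq:monodromy}, the identity in \eqref{eq:Ecentral} holds for $X\in\Phi(\Aa)$, and it passes to subquotients. So $A_\Ee$ represents $\Hom_\Dd(\Phi(-),\one)$ on $\Aa'$. The two algebra structures agree, both being determined by $\varepsilon$.
\end{proof}

\begin{theorem}\label{th:centers}
Let $\Mm$ be an indecomposable exact $\Cc$-module category. Then $A_+(\Mm)$ and $A_-(\Mm)$ are connected commutative exact algebras, and
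\begin{enumerate}[(i)]
\item $\FP(A_+(\Mm))=\FP(A_-(\Mm))\leq\FP(\Cc)$;
\item $\Mm$ is fully exact if and only if $A_-(\Mm)$ is separable;
\item $\Mm$ is op-fully exact if and only if $A_+(\Mm)$ is separable.
\end{enumerate}
\end{theorem}
\begin{proof}
The half-braidings $c_{X,-}$ and $c_{-,X}^{-1}$ embed $\Cc$ in $\Zz(\Cc)$ as tensor subcategories $\Cc^+$ and $\Cc^-$. Each is the centralizer of the other, directly from the definition. Put $\Dd=\End_\Cc(\Mm)$ and identify $\Zz(\Cc)$ with $\Zz(\Dd)$ by (Z3). This preserves centralizers and turns $\Phi|_{\Cc^\pm}$ into $\alpha^\pm_\Mm$.

Let $\Ee=\im\alpha^+_\Mm$. Lemma~\ref{le:centralizer} identifies $A_-(\Mm)$ with $A_\Ee$, so this algebra is commutative. It is connected and exact, being the algebra of a tensor functor. By \eqref{eq:index}, (Z3) and Proposition~\ref{prop:recall}(ii),
\[
\FP(A_-(\Mm))=\frac{\FP(\Dd)}{\FP(\Ee)}=\frac{\FP(\Cc)}{\FP(\Ee)}=\FP(A_+(\Mm)),
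\]
which proves (i). By Lemma~\ref{le:cover}, $\Mm$ is fully exact if and only if $\Ee$ contains the projective cover of $\one\in\Dd$. By Proposition~\ref{prop:idempotent} and Lemma~\ref{le:integral} for $F=\alpha^-_\Mm$, this is equivalent to the separability of $A_-(\Mm)$. The remaining claims follow by reversing the braiding.
\end{proof}

\subsection{Modules over a commutative algebra}

Let $T$ be a commutative algebra in $\Cc$. We write $\Mm^\pm_T$ for the category of modules over the monad $\alpha^\pm_\Mm(T)$. Its objects are objects $M\in\Mm$ with an action $a_M:T\act M\to M$. It is a $\Cc$-module category, with
\begin{equation}\label{eq:action}
a_{X\act M}=(X\act a_M)\circ(c_{T,X}\act M)
\end{equation}
in $\Mm^+_T$, and with $c_{X,T}^{-1}$ in place of $c_{T,X}$ in $\Mm^-_T$. The free functor $\Fr:\Mm\to\Mm_T^\pm$ and the forgetful functor $U$ are module functors, and $U\circ\Fr=\alpha^\pm_\Mm(T)$.

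\begin{lemma}\label{le:grow}
Let $\Mm$ be indecomposable and exact, suppose that $\Mm^+_T$ is exact, and let $\Nn$ be an indecomposable summand of $\Mm^+_T$. Then there are algebra morphisms
\[
T\to A_+(\Nn)\qquad\text{and}\qquad A_-(\Mm)\to A_-(\Nn).
\]
\end{lemma}
\begin{proof}
An algebra morphism $B\to A_\pm(\Nn)$ is the same as a natural action of $B$ on the objects of $\Nn$ which is a morphism of module functors $\alpha^\pm_\Nn(B)\to\id_\Nn$.

For $B=T$ we take the actions $a_M$. They are morphisms in $\Mm^+_T$, because commutativity gives
\[
a_M\circ a_{T\act M}=a_M\circ(mc_{T,T}\act M)=a_M\circ(T\act a_M).
\]
Their compatibility with the module structure of $\alpha^+_\Nn(T)$ is formula \eqref{eq:action}.

For $B=A_-(\Mm)$ we take the components $\varepsilon_M:B\act M\to M$ of the universal morphism $\alpha^-_\Mm(B)\to\id_\Mm$. They satisfy $\varepsilon_{T\act M}\circ(c_{T,B}\act M)=T\act\varepsilon_M$. Using \eqref{eq:action} and naturality, we find
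\[
\varepsilon_M\circ a_{B\act M}=a_M\circ\varepsilon_{T\act M}\circ(c_{T,B}\act M)=a_M\circ(T\act\varepsilon_M),
\]
so they are morphisms in $\Mm^+_T$. The other required identities already hold in $\Mm$.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $T$ be a connected commutative exact algebra in $\Cc$. Then $\Nn=\Cc^-_T$ is indecomposable and exact, and $A_-(\Nn)\cong T$. In particular, $T$ is simple as a right $T$-module.
\end{proposition}
\begin{proof}
Sending $a_M$ to $a_M\circ c_{M,T}$ identifies $\Nn$ with the $\Cc$-module category of right $T$-modules, which is exact. Every object of $\Nn$ is a quotient of some $X\act\Fr(\one)$, and $\End(\Fr(\one))\cong\Hom_\Cc(\one,T)=k$. Hence $\Nn$ is indecomposable.

Let $i:T\to A_-(\Nn)$ be the algebra morphism from the mirror image of Lemma~\ref{le:grow}. A morphism of module functors $\alpha^-_\Nn(X)\to\id_\Nn$ is determined by its component at $\Fr(\one)$. We thus have natural injections
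\[
\Hom_\Cc(X,A_-(\Nn))\to\Hom_\Nn(X\act\Fr(\one),\Fr(\one))\cong\Hom_\Cc(X,T),
\]
that is, a monomorphism $j:A_-(\Nn)\to T$. Since $ji=m(T\otimes\eta)=\id_T$, the morphism $i$ is invertible.
\end{proof}

\section{Separable commutative algebras are split}

In this section $T$ is a connected commutative separable algebra in $\Cc$, and $e$ is as in \eqref{eq:sep}. We first make $T$ into a Frobenius algebra, and then compute the value of its Frobenius form on the unit.

\begin{lemma}\label{le:Frobenius}
There is a morphism $\lambda:T\to\one$ such that $\beta=\lambda\circ m$ satisfies
\begin{equation}\label{eq:zigzag}
(\beta\otimes T)(T\otimes e)=\id_T=(T\otimes\beta)(e\otimes T).
\end{equation}
\end{lemma}
\begin{proof}
Let $\hat e=(\mathrm{ev}_T\otimes T)(T^*\otimes e):T^*\to T$. By \eqref{eq:sep}, the image of $\hat e$ is a nonzero right ideal, so it is $T$ by Proposition~\ref{prop:realize}. As $T^*$ and $T$ have the same length, $\hat e$ is invertible, and $\beta=\mathrm{ev}_T(\hat e^{-1}\otimes T)$ satisfies \eqref{eq:zigzag}. Pairing both outputs of the second identity in \eqref{eq:sep} with $\beta$ gives $\beta(T\otimes m)=\beta(m\otimes T)$. Hence $\beta=\lambda m$ for $\lambda=\beta(T\otimes\eta)$.
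\end{proof}

Suppose that $\Ss$ is an indecomposable semisimple $\Cc$-module category, with simple objects $S_i$ for $i\in J$. The finite-dimensional $J\times J$-graded vector spaces form a monoidal category, with $(V\otimes W)_{il}=\bigoplus_j V_{ij}\otimes W_{jl}$ and unit $k^J$. The action on $\Ss$ amounts to a monoidal functor $\omega$ from $\Cc$ to this category, given by
\[
\omega(X)_{ij}=\Hom_\Ss(S_i,X\act S_j).
\]

\begin{lemma}\label{le:order}
For each monoidal natural automorphism $g$ of $\omega$, there are $n\geq1$ and scalars $t_i\in k^\times$ such that $g_X^n$ acts on $\omega(X)_{ij}$ as $t_i/t_j$ for all $X,i,j$.
\end{lemma}
\begin{proof}
We can view $g$ as a natural automorphism $g_{X,S}$ of $X\act S$. Monoidality says that $(\id_\Ss,g)$ is a module functor. It is an invertible object of the finite tensor category $\End_\Cc(\Ss)$, so it has finite order $n$. An isomorphism $(\id_\Ss,g^n)\cong\id_\Ss$ is a natural automorphism $t$ of $\id_\Ss$ with $(X\act t_S)\circ g^n_{X,S}=t_{X\act S}$. Let $t_i$ be the scalar by which $t$ acts on $S_i$.
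\end{proof}

The space $B=\omega(T)$ is an ordinary nonzero algebra, with orthogonal idempotents $1_i$ such that $B_{ij}=1_iB1_j$. Let $\ell:B\to k$ be the composite of $\omega(\lambda)$ with the summation map $k^J\to k$. It vanishes on $B_{ij}$ for $i\neq j$. Write $\omega(e)(1)=\sum_a x_a\otimes y_a$, where the $x_a$ form a homogeneous basis of $B$. Then \eqref{eq:zigzag} and \eqref{eq:sep} give
\begin{equation}\label{eq:dualbases}
\sum_a\ell(zx_a)y_a=z\quad\text{for all }z\in B,\qquad\sum_a x_ay_a=1.
\end{equation}
So $\ell$ is a Frobenius form on $B$ with dual bases $(x_a)$ and $(y_a)$. Its Casimir element $\sum_a x_a\otimes y_a\in B\otimes_kB$ is a separability idempotent, and therefore $B$ is semisimple. Let $\sigma$ be the Nakayama automorphism, defined by $\ell(yx)=\ell(x\sigma(y))$.

\begin{lemma}\label{le:Nakayama}
There is a monoidal natural automorphism $g$ of $\omega$ with $g_T=\sigma^2$.
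\end{lemma}
\begin{proof}
Consider the Drinfeld isomorphism
\[
u_X=(\mathrm{ev}_X\,c_{X,X^*}\otimes X^{**})(X\otimes\mathrm{coev}_{X^*}):X\to X^{**},
\]
and let $\bar u_X$ be the one for the reversed braiding. With $\theta=c_{Y,X}c_{X,Y}$, we have by \cite[\S\S 8.9--8.10]{EGNO} that
\[
u_X\otimes u_Y=u_{X\otimes Y}\circ\theta,\qquad \bar u_X\otimes\bar u_Y=\bar u_{X\otimes Y}\circ\theta^{-1}.
\]
The dual of a $J\times J$-graded space is its linear dual with the transposed grading. The usual identification of a space with its double dual therefore gives a monoidal natural isomorphism $\iota_X:\omega(X^{**})\to\omega(X)$. Put $v=\iota\circ\omega(u)$ and $\bar v=\iota\circ\omega(\bar u)$. These are natural automorphisms of $\omega$, independent of the choice of duals. By naturality $\bar v_{X\otimes Y}$ commutes with $\omega(\theta)$, so
\[
v_X\bar v_X\otimes v_Y\bar v_Y=v_{X\otimes Y}\,\omega(\theta)\,\bar v_{X\otimes Y}\,\omega(\theta)^{-1}=v_{X\otimes Y}\bar v_{X\otimes Y}.
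\]
Thus $g=v\bar v$ is monoidal.

By \eqref{eq:zigzag} we may choose $T^*=T^{**}=T$, each time with evaluation $\beta$ and coevaluation $e$. Commutativity gives $\beta c_{T,T}^{\pm1}=\beta$, so $u_T=\bar u_T=\id$. For these choices, $x\in\omega(T^*)$ is the functional $\ell(x\,\cdot\,)$ on $B$, and $y\in\omega(T^{**})$ sends this functional to $\ell(yx)=\ell(x\sigma(y))$. Hence $\iota_T=\sigma$ and $g_T=\sigma^2$.
\end{proof}

The positivity argument that follows is modelled on those of \cite{LR} and \cite[Theorem 2.3]{ENO}.

\begin{theorem}\label{th:split}
Assume that $\operatorname{char}k=0$ and that $\Cc$ has a nonzero semisimple module category. Then every connected commutative separable algebra $T$ in $\Cc$ is split.
\end{theorem}
\begin{proof}
Choose an indecomposable semisimple module category $\Ss$ and keep the above notation. It suffices to show that the scalar $\delta=\lambda\eta$ is nonzero.

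Write $B=\prod_r\End_k(V_r)$. There is an invertible element $b=(b_r)$ of $B$ such that $\ell(x)=\sum_r\tr(b_rx_r)$, and then $\sigma(y)=byb^{-1}$. Since $\ell(1_ix)=\ell(x1_i)$ for all $x$, the element $b$ commutes with each $1_i$. Let $b_{ir}$ be its restriction to $1_iV_r$. We claim that
\begin{equation}\label{eq:traces}
\sum_r\tr(b_{ir})=\delta\quad\text{for all }i,\qquad \sum_i\tr(b_{ir}^{-1})=1\quad\text{for all }r.
\end{equation}
The first identity is $\ell(1_i)=\delta$, which holds because $\omega(\lambda\eta)=\delta\,\id$. For the second, the basis dual to the matrix units $E_{\xi\zeta}$ of $\End_k(V_r)$ consists of the elements $b_r^{-1}E_{\zeta\xi}$. The sum $\sum_a x_ay_a$ does not depend on the chosen basis, so \eqref{eq:dualbases} gives
\[
\id_{V_r}=\sum_{\xi,\zeta}E_{\xi\zeta}b_r^{-1}E_{\zeta\xi}=\tr(b_r^{-1})\,\id_{V_r}.
\]

By Lemmas~\ref{le:order} and~\ref{le:Nakayama}, there are $n\geq1$ and $t_i\in k^\times$ such that $\sigma^{2n}$ acts on $B_{ij}$ as $t_i/t_j$. If $\mu$ and $\mu'$ are eigenvalues of $b_{ir}$ and $b_{jr}$, then $\mu/\mu'$ is an eigenvalue of $\sigma$ on $B_{ij}$. Hence
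\[
(\mu/\mu')^{2n}=t_i/t_j.
\]
The $t_i$ and the eigenvalues of $b$ generate a finitely generated field of characteristic zero, which we embed in $\mathbb C$. Put $p_i=|t_i|^{-1/n}$. Taking absolute values above shows that $p_i|\mu|^2=p_j|\mu'|^2$. This positive number depends only on $r$, and we call it $q_r$. Every eigenvalue $\mu$ of $b_{ir}$ then satisfies $p_i\mu=q_r\overline{\mu^{-1}}$, so
\[
p_i\tr(b_{ir})=q_r\,\overline{\tr(b_{ir}^{-1})}.
\]
Summing over $i$ and $r$ and using \eqref{eq:traces}, we obtain $\delta\sum_ip_i=\sum_rq_r>0$.
\end{proof}

\begin{remark}
The proof shows that $T$ is a special Frobenius algebra, a property that is part of the hypotheses in \cite{LW}. The theorem fails in characteristic $p$: the functions on $\mathbb Z/p\mathbb Z$ form a connected commutative separable algebra among the representations of this group, and it is not split.
\end{remark}

\section{Fully exact module categories are perfect}

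We now compare a module category with the category of modules over its separable center.

\begin{lemma}\label{le:updown}
Let $\Mm$ be exact and let $T$ be a commutative separable algebra in $\Cc$.
\begin{enumerate}[(i)]
\item $\Mm^+_T$ is exact, and it is fully exact if $\Mm$ is.
\item If $T$ is split and $\Mm^+_T$ is op-fully exact, then $\Mm$ is op-fully exact.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:sep}, the maps $(T\act a_M)(e\act M)$ form a natural $T$-linear section of the counit $\Fr\circ U\to\id$. This section is a morphism of module functors, because $c_{T\otimes T,X}(e\otimes X)=X\otimes e$. So the identity of $\Mm^+_T$ is a direct summand of $\Fr\circ U$.

If $Q\in\Cc$ is projective and $M\in\Mm^+_T$, then $Q\act M$ is a direct summand of $\Fr(Q\act UM)$. The latter is projective, since $\Mm$ is exact and $\Fr$ has an exact right adjoint. Hence $\Mm^+_T$ is exact, and Lemma~\ref{le:retract} completes (i). If $T$ is split, then $\id_\Mm$ is a direct summand of $\alpha^+_\Mm(T)=U\circ\Fr$, and the same lemma gives (ii).
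\end{proof}

\begin{proposition}\label{prop:reduction}
Let $k$ have any characteristic, and suppose that every connected commutative separable algebra in $\Cc$ is split. Then a $\Cc$-module category is fully exact if and only if it is op-fully exact.
\end{proposition}
\begin{proof}
The hypothesis is unchanged by reversing the braiding, so one implication suffices. Suppose that some indecomposable $\Mm$ is fully exact but not op-fully exact. The Frobenius--Perron dimensions of objects of $\Cc$ take only finitely many values in the interval $[0,\FP(\Cc)]$. We may therefore choose such an $\Mm$ for which $T=A_-(\Mm)$ has the largest possible dimension. By Theorem~\ref{th:centers}, $T$ is connected, commutative and separable, hence split.

Let $\Nn$ be an indecomposable summand of $\Mm^+_T$. It is fully exact by Lemma~\ref{le:updown}(i). Lemma~\ref{le:grow} provides algebra morphisms
\[
T\to A_+(\Nn)\qquad\text{and}\qquad T\to A_-(\Nn),
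\]
which are injective since $T$ is simple as a right module. If $\FP(A_-(\Nn))>\FP(T)$, then $\Nn$ is op-fully exact by the choice of $\Mm$. Otherwise, Theorem~\ref{th:centers}(i) gives
\[
\FP(A_+(\Nn))=\FP(A_-(\Nn))=\FP(T).
\]
In that case $A_+(\Nn)\cong T$ is separable, and $\Nn$ is op-fully exact by Theorem~\ref{th:centers}(iii).

Thus $\Mm^+_T$ is op-fully exact. By Lemma~\ref{le:updown}(ii) so is $\Mm$, a contradiction.
\end{proof}

\begin{theorem}\label{th:main}
Let $\Cc$ be a finite braided tensor category in characteristic zero that has a nonzero semisimple module category. For any finite $\Cc$-module category $\Mm$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Mm$ is fully exact;
\item $\Mm$ is op-fully exact;
\item $\Mm$ is perfect;
\item $\Mm$ is fully dualizable.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{th:split} and Proposition~\ref{prop:reduction} show that (i) and (ii) are equivalent, and so both are equivalent to (iii). The last equivalence is part of Theorem~\ref{th:GL}.
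\end{proof}

\begin{remarks}
\begin{enumerate}[(i)]
\item The semisimple module category in the hypothesis is unrelated to $\Mm$. One exists whenever $\Cc$ admits a tensor functor to a fusion category, and whenever $\Cc$ is the category of modules over a finite-dimensional Hopf algebra or weak Hopf algebra.
\item For the remaining braided categories in characteristic zero we have not proved the equivalence. By Proposition~\ref{prop:reduction}, it would follow from the conclusion of Theorem~\ref{th:split} for those categories.
\end{enumerate}
\end{remarks}

\section{Applications}

\subsection{The Hopf algebra case}

Let $(H,R)$ be a finite-dimensional quasitriangular Hopf algebra and $\Cc$ its category of finite-dimensional modules. It acts on the category $\Vect$ of finite-dimensional vector spaces. Consider the map
\[
\phi_R:H^*\to H,\quad f\mapsto(\id\otimes f)(R).
\]
By \cite{GL}, $\Vect$ is fully exact if and only if restriction along $\phi_R$ preserves projectives, that is, if and only if $H$ is a projective $H^*$-module through $\phi_R$. Op-full exactness is described in the same way by $\phi_{R_{21}^{-1}}$. The arguments below are left-right symmetric, so they do not depend on the convention for the product of $H^*$. Theorem~\ref{th:main} specializes as follows.

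\begin{corollary}\label{cor:Hopf}
Let $\operatorname{char}k=0$. Then every fully exact module category over $\Cc$ is fully dualizable. In particular, $H$ is projective over $H^*$ through $\phi_R$ if and only if it is projective through $\phi_{R_{21}^{-1}}$.
\end{corollary}

\begin{example}
Let $H$ be the Drinfeld double of a finite-dimensional Hopf algebra $K$. Up to taking opposites, the algebra $H^*$ is $K\otimes K^*$. Each of the maps $\phi_R$ and $\phi_{R_{21}^{-1}}$ applies the counit to one tensor factor, and embeds the other as a subalgebra over which $H$ is free. The two conditions of Corollary~\ref{cor:Hopf} therefore say that the trivial module is projective over $K$ and over $K^*$. In this case the corollary is the Larson--Radford theorem.
\end{example}

The next obstruction is elementary and holds in every characteristic.

\begin{proposition}\label{prop:skew}
Suppose that $R\in H_1\otimes H_2$, where each $H_i\subseteq H$ is a Hopf subalgebra that contains all grouplike elements of $H$, but not all skew-primitive elements. Then $\Vect$ is neither fully exact nor op-fully exact.
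\end{proposition}
\begin{proof}
Assume that $H$ is projective through $\phi_R$. This $H^*$-module maps onto the trivial module and is annihilated by $H_2^\perp$. So $H_2^\perp$ annihilates the projective cover $P$ of the trivial $H^*$-module.

Choose a skew-primitive element $x\notin H_2$. After multiplying by a grouplike element, we may assume that $\Delta(x)=x\otimes1+h\otimes x$ with $h$ grouplike. Then $W=kh+kx$ is an $H^*$-module by $f\cdot w=(\id\otimes f)\Delta(w)$, and $W/kh$ is trivial. This extension does not split, because $x\notin k(1-h)$. Hence $W$ is a quotient of $P$. But if $f\in H_2^\perp$ satisfies $f(x)=1$, then $f\cdot x=h\neq0$, a contradiction.

Since $R^{-1}=(S\otimes\id)(R)$, we have $R_{21}^{-1}\in H_2\otimes H_1$, and the same argument excludes op-full exactness.
\end{proof}

\begin{corollary}\label{cor:uq}
Let $\mathfrak g$ be any simple complex Lie algebra and let $u_q(\mathfrak g)$ be its small quantum group at an odd root of unity, with the standard $R$-matrix. Then $\Vect$ is neither fully exact nor op-fully exact over the category of $u_q(\mathfrak g)$-modules.
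\end{corollary}
\begin{proof}
The standard $R$-matrix is the product of a Cartan factor and the quasi-$R$-matrix \cite{Lu}, so its two legs lie in opposite Borel subalgebras. Each Borel subalgebra contains all grouplike elements. It does not contain the Chevalley generators of the opposite sign, which are skew-primitive. So Proposition~\ref{prop:skew} applies.
\end{proof}

\subsection{Closure under the relative Deligne product}

We return to an arbitrary finite braided tensor category $\Cc$ in any characteristic.

\begin{theorem}\label{th:closed}
The following are equivalent:
\begin{enumerate}[(i)]
\item exact $\Cc$-module categories are closed under $\boxtimes_\Cc$, that is, all of them are fully exact;
\item every exact $\Cc$-module category is perfect;
\item every connected commutative exact algebra in $\Cc$ is separable.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{th:centers} shows that (iii) implies (ii), and (ii) implies (i) by definition. By Proposition~\ref{prop:realize}, each connected commutative exact algebra has the form $A_-(\Nn)$ for an indecomposable exact $\Nn$. Under (i), it is separable by Theorem~\ref{th:centers}(ii).
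\end{proof}

Condition (iii) holds in particular if $\Cc$ is \emph{completely anisotropic}, meaning that $\one$ is its only connected commutative exact algebra. We quote two constructions, which are used only for the last corollary.

\begin{enumerate}[(a)]
\item In characteristic $p$ and for $n\geq2$, Benson, Etingof and Ostrik \cite{BEO} construct non-semisimple finite symmetric tensor categories $\mathsf{Ver}_{p^n}$, all of whose symmetric tensor functors to other symmetric tensor categories are fully faithful. The modules over a connected commutative exact algebra $T$ in $\mathsf{Ver}_{p^n}$ form a tensor category \cite{SY1}, which is symmetric. The free module functor is therefore fully faithful. This gives $\Hom(X,T)\cong\Hom(X,\one)$ naturally in $X$, so $T\cong\one$.
\item Over $\mathbb C$, Ostrik and Utiralova \cite{OU} obtain a non-semisimple completely anisotropic finite braided tensor category from the tilting modules for quantum $G_2$ at a twelfth root of unity.
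\end{enumerate}

\begin{corollary}
In every characteristic, including zero, there is a non-semisimple finite braided tensor category over which all exact module categories are fully exact, and even perfect.
\end{corollary}

\begin{thebibliography}{DMNO}

\bibitem[BEO]{BEO} D. Benson, P. Etingof, V. Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. 172 (2023), 105--200.

\bibitem[BE]{BE} J. B\"ockenhauer, D. E. Evans, \emph{Modular invariants from subfactors: type I coupling matrices and intermediate subfactors}, Comm. Math. Phys. 213 (2000), 267--289.

\bibitem[BV]{BV} A. Brugui\`eres, A. Virelizier, \emph{Quantum double of Hopf monads and categorical centers}, Trans. Amer. Math. Soc. 364 (2012), 1225--1279.

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych, V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013), 135--177.

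\bibitem[DS]{DS} B. Day, R. Street, \emph{Centres of monoidal categories of functors}, Contemp. Math. 431 (2007), 187--202.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005), 581--642.

\bibitem[EO]{EO} P. Etingof, V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004), 627--654.

\bibitem[FFRS]{FFRS} J. Fr\"ohlich, J. Fuchs, I. Runkel, C. Schweigert, \emph{Correspondences of ribbon categories}, Adv. Math. 199 (2006), 192--329.

\bibitem[GL]{GL} A. M. Gainutdinov, R. Laugwitz, \emph{Fully exact and fully dualizable module categories}, arXiv:2601.22017.

\bibitem[LR]{LR} R. G. Larson, D. E. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple}, J. Algebra 117 (1988), 267--289.

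\bibitem[LW]{LW} R. Laugwitz, C. Walton, \emph{Constructing non-semisimple modular categories with local modules}, arXiv:2202.08644.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.

\bibitem[Os]{Os} V. Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups 8 (2003), 177--206.

\bibitem[OU]{OU} V. Ostrik, A. Utiralova, \emph{A non-semisimple Witt class}, preprint.

\bibitem[Sch]{Sch} P. Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra 158 (2001), 325--346.

\bibitem[Sh]{Sh} K. Shimizu, \emph{The monoidal center and the character algebra}, J. Pure Appl. Algebra 221 (2017), 2338--2371.

\bibitem[SY1]{SY1} K. Shimizu, H. Yadav, \emph{Commutative algebras in braided monoidal categories and rigidity}, preprint, 2024.

\bibitem[SY2]{SY2} K. Shimizu, H. Yadav, \emph{A Galois connection between subalgebras and tensor subcategories}, arXiv:2609.04073.

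\end{thebibliography}

\end{document}
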